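\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\ind}[1]{\mathbf{1}(#1)}

\title[A critical speed for planar mobile networks]
{Planar mobile networks have a critical speed in heavy traffic}
\author{Claude}
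\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We study a lattice of Processor-Sharing cells in which some users are static and the others walk from cell to cell at speed $\theta$. Simatos and Simonian approximated such a network by one cell and a fixed-point equation. They proved that the number of users is then at most of order $\log\frac{1}{1-\varrho}$ as the load $\varrho$ tends to $1$, and conjectured an exact limit which does not depend on $\theta$.

We determine the exact heavy traffic limit of the network itself. In dimension $d \geq 3$ it is the conjectured one. In the plane it is always larger, and it undergoes a phase transition at an explicit speed $\theta_c$: the single-cell prediction must be multiplied by $1+\theta_c/\theta$ if $\theta \geq \theta_c$, and by $2\sqrt{\theta_c/\theta}$ if $\theta \leq \theta_c$. The same constant gives the logarithmic growth in time of the critically loaded network. The proof starts from an exact representation of the network as a mixture of Poisson fields.
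\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and the single-cell approximation}

Mobility is known to increase the capacity of wireless networks \cite{GT, BPH}. Its effect on delay is much less understood, and can be adverse \cite{AAS}. In the standard flow-level model, each cell is a Processor-Sharing queue and users carry their unfinished work from cell to cell. For a fixed finite network, Borst and Simatos \cite{BS}, building on \cite{ST}, proved that as the load $\varrho$ tends to $1$ the cells merge into a single queue, whose length is of order $1/(1-\varrho)$. In that regime every user visits every cell many times, so the result says little about a large network.

To describe a large network, Simatos and Simonian \cite{SS}, following \cite{OSS}, keep only one cell. Static and mobile users bring loads $\varrho_1$ and $\varrho_2$, and each mobile user leaves the cell at rate $\theta$. The rest of the network is replaced by a Poisson input, whose rate is tuned to match the outgoing flow. They proved that the stationary number $\bX$ of users of the two classes is at most of order $\log\frac1{1-\varrho}$, and conjectured that
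\begin{equation} \label{eq:SS}
	\frac{\bX}{-\log(1-\varrho)} \Longrightarrow \frac{1}{1-\log\varrho_2}\left(\frac{\varrho_1}{\varrho_2},\,1\right) \qquad \text{as } \varrho = \varrho_1+\varrho_2 \uparrow 1 .
\end{equation}
Nasri, Simatos and Simonian \cite{NSS} later derived \eqref{eq:SS} from an assumed asymptotic expansion. As stressed in \cite{SS}, it is puzzling that the limit does not involve $\theta$, since the scaling is $1/(1-\varrho)$ when $\theta=0$.

These works concern the approximation. The question behind them is how much mobility reduces congestion in an actual large network, and this is the question answered here.

\subsection{High-level model description and motivation}

We put one Processor-Sharing cell at each site of $\Z^d$, with the same two classes of users as in \cite{SS}. A mobile user who leaves a cell enters a nearby one. Flows then balance by symmetry, and no fixed-point equation or Poisson assumption is imposed. Square and hexagonal cellular layouts correspond to $d=2$.

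The following heuristic shows what a single cell can miss. Put $\ell = -\log(1-\varrho)$. Conservation of work forces a cell to be empty with probability $e^{-\ell}$. If the surrounding cells hold about $m$ users each, this probability is roughly $e^{-\kappa m}$ for an explicit $\kappa$. Treating $m$ as deterministic gives $m = \ell/\kappa$, which is \eqref{eq:SS}. In the plane, however, random walks smooth out fluctuations too slowly. The level $m$ is close to a Gaussian variable with some mean $M\ell$ and a variance $\gamma\ell$ of the same order, so that empty cells occur mostly where $m$ is atypically low. Since $m$ cannot be negative, the balance becomes
\[ \min_{y \geq 0}\Big(\kappa y + \frac{(M-y)^2}{2\gamma}\Big) = 1 . \]
For fast users the minimum is reached at some $y>0$. For slow users it is reached at $y=0$, and $M$ no longer depends on $\kappa$.

\subsection{Mathematical model and results}

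Theorem~\ref{thm:main} proves that this equation gives the right constant. The number of users in a cell, divided by $-\log(1-\varrho)$, converges in $L^1$ to the right-hand side of \eqref{eq:SS} multiplied by
\[ 1 \quad (d \geq 3), \qquad 1+\frac{\theta_c}{\theta} \quad (d=2,\ \theta \geq \theta_c), \qquad 2\sqrt{\frac{\theta_c}{\theta}} \quad (d=2,\ \theta \leq \theta_c). \]
The single-cell prediction is thus exact in dimension three and above, and wrong at every speed in the plane. The planar limit diverges as $\theta \downarrow 0$, so the puzzle mentioned above disappears in the dimension of practical interest. Theorem~\ref{thm:critical} shows that at load exactly one, queues grow like $\log t$ with the same constant.

The mechanism has relatives in statistical mechanics. The intensity field introduced below is pushed away from zero like an interface above a wall. For this entropic repulsion, see \cite{BDG, Vel} in equilibrium and \cite{FFNV, DN} for dynamics. The form of our constant is that of the freezing transition of polymers on trees and log-correlated fields \cite{DS, CLD}. We use no result from these works. Our model has no explicit invariant measure, and its two classes interact nonlinearly even far from the wall. The main difficulty is to show that this interaction does not change the constant, including on events of probability $1-\varrho$.

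\subsection{Organization of the paper}

Section~\ref{sec:model} defines the model, states the results and presents the two lemmas on which they rest. These lemmas are proved in Sections~\ref{sec:level} and~\ref{sec:empty}, and the theorems in Section~\ref{sec:theorems}. Section~\ref{sec:ext} contains a monotonicity result valid at every load, and some open questions.

\section{Model description and main result} \label{sec:model}

\subsection{The network}

Fix $d \geq 2$, rates $\mu, \theta > 0$, and proportions $\alpha_1, \alpha_2 > 0$ of static and mobile users, with $\alpha_1+\alpha_2=1$. At load $\varrho$, class $i$ arrives in each cell at rate $\lambda_i = \alpha_i\varrho\mu$. Let $j$ be a symmetric probability on $\Z^d\setminus\{0\}$ whose support is finite and generates $\Z^d$, and let $\Sigma$ be its covariance matrix.

On the torus $\T_N = (\Z/N\Z)^d$, let $\bX^N_t(x) \in \N^2$ count the users of each class in cell $x$ at time $t$. When this cell is in state $(n_1,n_2)$:
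\begin{itemize}
	\item a class-$i$ user arrives at rate $\lambda_i$;
	\item a class-$i$ user completes service and leaves at rate $\mu n_i/(n_1+n_2)$, with $0/0=0$;
	\item a class-$2$ user moves to cell $x+y$ at rate $\theta n_2 j(y)$.
\end{itemize}
The network starts empty. We check in Section~\ref{sub:poisson} that $\bX^N_t$ converges in law as $N \to \infty$, in the sense of finite-dimensional marginals. The limit $\bX^\infty_t$ is the state of the network on $\Z^d$.

\subsection{Main result}

Define
\begin{equation} \label{eq:constants}
	\kappa = \alpha_2(1-\log\alpha_2), \qquad
	\gamma = \frac{\mu\,\ind{d=2}}{2\pi\theta\alpha_2\sqrt{\det\Sigma}}, \qquad
	M = \min_{0<z\leq\kappa}\Big(\frac1z+\frac{\gamma z}{2}\Big).
\end{equation}
Thus $M=1/\kappa$ if $d \geq 3$. If $d=2$, then
\[
	M = \frac1\kappa \times \begin{cases} 1+\theta_c/\theta & \text{if } \theta \geq \theta_c,\\ 2\sqrt{\theta_c/\theta} & \text{if } \theta \leq \theta_c,\end{cases}
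	\qquad \text{where} \quad
	\theta_c = \frac{\mu\,\alpha_2(1-\log\alpha_2)^2}{4\pi\sqrt{\det\Sigma}} .
\]
For moves to a uniformly chosen adjacent cell, $\det\Sigma$ equals $1/4$ with square cells and $1/3$ with hexagonal cells. Note that $(\alpha_1,\alpha_2)/\kappa$ is the right-hand side of \eqref{eq:SS}.

\begin{theorem} \label{thm:main}
For every $\varrho<1$, $\bX^\infty_t$ converges in law as $t\to\infty$ to a finite steady state $\bX^\infty_\infty$. As $\varrho\uparrow1$,
\[ \frac{\bX^\infty_\infty(0)}{-\log(1-\varrho)} \longrightarrow M\,(\alpha_1,\alpha_2) \qquad \text{in } L^1 . \]
The same convergence holds in probability for $\bX^N_t(0)$, uniformly over $t \geq (1-\varrho)^{-1}$ and $N \geq (1-\varrho)^{-3}$.
\end{theorem}

\begin{theorem} \label{thm:critical}
If $\varrho=1$, then $\bX^N_T(0)/\log T \to M\,(\alpha_1,\alpha_2)$ in $L^1$ as $T\to\infty$, uniformly over $T^2 \leq N \leq \infty$.
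\end{theorem}

\begin{remark}
In \eqref{eq:constants}, $\kappa$ increases with $\alpha_2$ and $\gamma$ does not. Hence $M$ is strictly decreasing in the proportion of mobile users. This answers, for the network in heavy traffic, a question asked in \cite{SS}. In the plane $M$ is also strictly decreasing in $\theta$, and its second derivative jumps at $\theta_c$. Below $\theta_c$ we have $M=\sqrt{2\gamma}$, which depends on $\theta$ and $\alpha_2$ only through the mean speed $\theta\alpha_2$.
\end{remark}

From now on the unit of time is chosen so that $\mu=1$. Constants $c,C>0$ may change from line to line, and may depend on $d,j,\theta,\alpha_1$. We write $|\cdot|$ for the $\ell^1$ norm of a vector, and $\Delta f(x) = \sum_y j(y)(f(x+y)-f(x))$.

\subsection{Poisson representation} \label{sub:poisson}

Writing a particle system as a mixture of Poisson laws is an old idea \cite{GC}. For Processor-Sharing it takes a simple form. Let $W(x)$, $x \in \T_N$, be independent compound Poisson processes with rate $1$ and exponential jumps of mean $1$, and let $(\cF_t)$ be their filtration. The \emph{intensity process} $\bU=(a,b)$, with total $s=a+b$, evolves between jumps according to
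\[ \partial_t a = \lambda_1, \qquad \partial_t b = \lambda_2+\theta\Delta b . \]
When $W(x)$ makes a jump of size $w$, the vector $\bU(x)$ is replaced by
\[ \mathsf{R}_w\bU(x) = \big(1-w/s(x)\big)^+\,\bU(x). \]
The amount $(w-s(x))^+$ is then lost, and $\mathcal{I}_t(x)$ denotes the cumulative loss at $x$.

\begin{lemma} \label{lemma:poisson}
If $\bU_0=0$, then $\bX^N_t$ has the law of a field which, given $\bU_t$, has independent Poisson coordinates with means $\bU_t$.
\end{lemma}

\begin{proof}
Realize services by a unit-rate clock in each cell, which removes a uniformly chosen user if there is one. Condition on these clocks. Between two rings, arrivals and independent moves map Poisson fields to Poisson fields, and the means solve the above linear equations. At a ring in cell $x$, represent its users as the points in $[0,s(x)]$ of a unit-rate Poisson process on $[0,\infty)$, with i.i.d.\ class marks. By exchangeability we may remove the leftmost user. The first point $w$ of the process is exponential with mean $1$. Given $w$, the remaining numbers of users are independent and Poisson with means $\mathsf{R}_w\bU(x)$.
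\end{proof}

In particular $\varpi(t) = \E e^{-s_t(0)}$ is the probability that a cell is empty. It is also the mean rate of loss in a cell. For a constant initial state, translation invariance gives
\begin{equation} \label{eq:balance}
	\E s_t(0) = s_0(0) + (\varrho-1)t + \int_0^t \varpi(v)\dd v .
\end{equation}

The map $\mathsf{R}_w$ preserves the coordinatewise order, and so does the whole evolution. Hence, starting from $0$, $\bU_t$ is stochastically increasing in $t$. Since $|\mathsf{R}_w\mathbf{u}| = (|\mathbf{u}|-w)^+$, we also have
\begin{equation} \label{eq:contraction}
	|(\mathsf{R}_w\mathbf{u}-\mathsf{R}_w\mathbf{u}')^+| \leq |\mathsf{R}_w(\mathbf{u}\vee\mathbf{u}')|-|\mathsf{R}_w\mathbf{u}'| \leq |(\mathbf{u}-\mathbf{u}')^+| .
\end{equation}

Consider two tori of sides $N \leq N'$, started from $0$ and using the same $W(x)$ for $\|x\|_\infty<N/2$. By \eqref{eq:contraction}, away from the boundary of this cube, the difference $z=|\bU-\bU'|$ satisfies $z_t(x) \leq \theta\int_0^t\sum_y j(y)z_v(x+y)\dd v$. Also $z_t \leq 2\varrho t$. Iterating,
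\begin{equation} \label{eq:volume}
	z_t(0) \leq 2\varrho t\,(\theta t)^n/n!, \qquad n=\lfloor cN\rfloor .
\end{equation}
So $\bU$ converges as $N\to\infty$ to a solution of the same equations on $\Z^d$, and $\bX^N_t$ converges in law. All the above facts remain valid for $N=\infty$.

\subsection{The two main lemmas} \label{sub:lemmas}

Until the end of Section~\ref{sub:critical-lower}, we take $\varrho=1$, a time horizon $T\to\infty$, and $N=\lceil T^2\rceil$. We use the scales
\[ \ell=\log T, \qquad S=\ell\log\ell, \qquad \eta=\frac{1}{200d}, \]
\[ R=S^{1-\eta}, \qquad \tau=S^{1+\eta/2}, \qquad \tau'=\tau+\alpha_2R, \qquad u_1=S^{1+\eta}. \]
Put $A=a/\alpha_1$ and $B=b/\alpha_2$. The initial state is flat: $A_0=B_0=m_0$ for a constant $m_0\in[0,S/2]$. We write $T^{-\infty}$ for a quantity which is $O(T^{-K})$ for every $K$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $T^{-\infty}$. All estimates are uniform in $m_0$ and in the times and sites involved.

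Let $\sigma=\theta\alpha_2$, and let $P_u=e^{\sigma u\Delta}$, with kernel $p_u$. The \emph{level} around $x$ is
\[ m_t(x)=P_{u_1}s_t(x). \]
Let $D=\alpha_2s-b=\alpha_1\alpha_2(A-B)$ be the imbalance between the two classes. Fix $x$ and $t' \leq t$, and put $u(v)=u_1+t-v$. Since $\mathrm{d}s=(1+\theta\Delta b)\dd v-\mathrm{d}W+\mathrm{d}\mathcal{I}$, differentiating $P_{u(v)}s_v(x)$ gives
\begin{equation} \label{eq:duhamel}
	m_t(x) = P_{u(t')}s_{t'}(x)+\xi+I-\theta J,
\end{equation}
where
\begin{gather*}
	\xi=\int_{t'}^t\sum_y p_{u(v)}(y-x)\,(\mathrm{d}v-\mathrm{d}W_v(y)), \qquad
	I=\int_{t'}^t\sum_y p_{u(v)}(y-x)\dd\mathcal{I}_v(y) \geq 0,\\
	J=\int_{t'}^t\Delta P_{u(v)}D_v(x)\dd v .
\end{gather*}
The first lemma says that the nonlinear term $J$ is negligible.

\begin{lemma} \label{lemma:level}
Let $\delta>0$. With overwhelming probability, $A,B \leq S$ on $[0,T]\times\T_N$, and $|J| \leq \delta\ell$ for all $x$ and all $0 \leq t' \leq t \leq T$.
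\end{lemma}

The second one says that a cell at level $m$ is empty with probability about $e^{-\kappa m}$.

\begin{lemma} \label{lemma:empty}
For $0 \leq t \leq T-\tau'$,
\begin{align}
	\varpi(t+\tau') &\leq T^{o(1)}\,\E e^{-\kappa m_t(0)}+T^{-\infty}, \label{eq:empty-up}\\
	\E e^{-\kappa m_t(0)} &\leq T^{o(1)}\sup_{[t,t+\tau']}\varpi+T^{-\infty}. \label{eq:empty-low}
\end{align}
\end{lemma}

\section{Proof of Lemma~\ref{lemma:level}} \label{sec:level}

Let $\zeta$ be the minimum of $T$ and of the first time when $A$ or $B$ reaches $S$ in some cell. All jumps are downward, so $A,B,s \leq S$ on $[0,\zeta]$. We bound $J$ up to time $\zeta$, and then show that $\zeta=T$.

The kernel $\Delta p_u$ has $\ell^1$ norm of order $1/u$, so even a bounded $D$ could produce a term $J$ of order $\ell$. But this kernel sums to zero, and we will show that $D$, averaged over large boxes, is asymptotically \emph{constant}.

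\subsection{Preliminary estimates}

\subsubsection{Heat kernel}
Write $\nabla_yf=f(\cdot+y)-f$ and $\Gamma(f)=\frac12\sum_yj(y)(\nabla_yf)^2$. Then $\Delta=-\frac12\sum_yj(y)\nabla_{-y}\nabla_y$ and $f\Delta f=\frac12\Delta(f^2)-\Gamma(f)$. For $1 \leq u \leq 4T$ and every $k \geq 1$:
\begin{itemize}
	\item[(H1)] $p_u \leq Cu^{-d/2}$, $\;p_u(x) \geq cu^{-d/2}$ if $|x| \leq \sqrt u$, and $\sum_x|x|^kp_u(x) \leq C_ku^{k/2}$. Moreover $u\|p_u\|_2^2=up_{2u}(0)\to\gamma/2$ as $u\to\infty$.
	\item[(H2)] $\|\nabla_yp_u\|_1 \leq C|y|u^{-1/2}$. By convolution, each further gradient gains a factor $Cu^{-1/2}$, and each $\Delta$ or $\partial_u$ a factor $C/u$.
	\item[(H3)] $\psi_u=u|\Delta p_u|/p_u$ satisfies $\sum_xp_u(x)\psi_u(x)^k \leq C_k$.
	\item[(H4)] $P_u(f^2)-(P_uf)^2 \leq 2\sigma u\,P_u\Gamma(f)$.
\end{itemize}
Property (H1) is the local limit theorem with the usual moment bounds \cite{LL}; periodization is negligible because $N \geq T^2$. For (H2) and (H3), take $y$ in the support of $j$. Let $n_y$ be the number of steps $y$ made by the walk, a Poisson variable with mean $\lambda=\sigma uj(y)$. Then $p_u(x-y)-p_u(x)$ and $2p_u(x)-p_u(x+y)-p_u(x-y)$ are the expectations of $n_y/\lambda-1$ and of $(n_y/\lambda-1)(n_{-y}/\lambda-1)$ on the event that the walk ends at $x$. Jensen's inequality gives both claims. Finally, the left-hand side of (H4) equals $2\sigma\int_0^uP_v\Gamma(P_{u-v}f)\dd v$, and $\Gamma(P_vf) \leq P_v\Gamma(f)$.

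\subsubsection{Martingales}
Let $\cM$ be the compensated sum, over the jumps $(v,y,w)$ of $W$, of a predictable quantity bounded in absolute value by $G_v(y)w$, where $G$ is deterministic. Put $V=\int\sum_yG_v(y)^2\dd v$. Then w.o.p.
\begin{equation} \label{eq:mart}
	\sup|\cM| \leq 3\sqrt{SV}+o(S)\,\|G\|_\infty .
\end{equation}
Indeed, $\exp(\pm z\cM_t-2z^2\int_0^t\sum_yG_v(y)^2\dd v)$ is a supermartingale when $0 \leq 2z\|G\|_\infty \leq 1$. Take $n=\ell\sqrt{\log\ell}$ and $z=\min(\sqrt{n/V},1/(2\|G\|_\infty))$. The bound $\sup|\cM| \leq 3\sqrt{nV}+2n\|G\|_\infty$ then fails with probability at most $2e^{-n}$.

We will use \eqref{eq:mart} simultaneously for families indexed by sites and times. This is legitimate for the following reason. Our integrands are Lipschitz in their time parameters with constants polynomial in $T$, and $\sum_yW_T(y) \leq 2TN^d$ w.o.p. A union bound over a grid of polynomial size is therefore enough. The endpoints of the integrals are covered by the supremum in \eqref{eq:mart}, the martingales being started at integer times.

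\subsubsection{Generator}
Put $r=a/s$ (with $r=\alpha_1$ if $s=0$), $q=r-\alpha_1$ and $g=q(A-B)$. Then
\[ D=sq, \qquad \alpha_1\alpha_2\,g=sq^2 \geq 0, \qquad \alpha_1\alpha_2(A-B)^2=sg . \]
For an exponential variable $w$ of mean $1$, we have $\E\min(w,s)=1-e^{-s}$ and $\E((s-w)^+)^2=s^2-2s+2-2e^{-s}$. Hence the generator $\cL$ of $\bU$ satisfies, at each site,
\begin{equation} \label{eq:gen}
\begin{aligned}
	\cL s&=\theta\Delta b+e^{-s}, &\qquad \cL(a^2/2)&=-qa+r^2(1-e^{-s}),\\
	\cL b&=\theta\Delta b+q+(1-r)e^{-s}, &\qquad \cL(b^2/2)&=\theta b\Delta b+qb+(1-r)^2(1-e^{-s}).
\end{aligned}
\end{equation}
For $H=\frac12(\alpha_1A^2+\alpha_2B^2)$ this gives
\begin{equation} \label{eq:energy}
	\cL H \leq \sigma\Delta(B^2/2)-\sigma\Gamma(B)-g+C .
\end{equation}

\subsection{First step: local flatness}

\begin{lemma} \label{lemma:flat}
With overwhelming probability, for all $t \leq \zeta$, all $x$, $f\in\{A_t,B_t\}$ and $u\in\{R,u_1\}$,
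\[ P_u|f-m_t(x)|(x) \leq S^{1-15\eta} \qquad\text{and}\qquad |\Delta P_uf(x)| \leq S^{-10\eta}. \]
\end{lemma}

\begin{proof}
Let $t'=(t-S^{3/2})^+$. For $v\in[t',t]$ put $u=u(v)$ and, evaluating all convolutions at $x$,
\begin{gather*}
	n=P_us_v, \qquad \cE=P_u\big(\sigma\Gamma(B_v)+g_v\big),\\
	F=P_uH_v-\tfrac12n^2=\tfrac12P_u\big(\alpha_1(A_v-n)^2+\alpha_2(B_v-n)^2\big).
\end{gather*}
The last expression can only increase if $n$ is replaced by $P_uB$. By (H4), and since $u \geq u_1\gg S$,
\begin{equation} \label{eq:poincare}
	F \leq P_u(B^2)-(P_uB)^2+\alpha_1P_u\big((A-B)^2\big) \leq 2u\cE .
\end{equation}
We have $(\partial_v+\cL)n=\sigma\Delta P_u(B-s)+P_ue^{-s}$. By convexity and because $n \geq 0$, it follows that $(\partial_v+\cL)(n^2/2) \geq n\sigma\Delta P_u(B-s)$. Together with \eqref{eq:energy}, this yields
\[ (\partial_v+\cL)F \leq -\cE+C+\sigma\alpha_1\,\Delta P_u\Big[(B-A)\Big(\frac{A+B}{2}-n\Big)\Big]. \]
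Split the last sum according to whether $\psi_u>S^{\eta/4}$ or not. By (H3) the first part is at most $1$. By the Cauchy--Schwarz inequality and \eqref{eq:poincare}, the second part is at most
\[ CS^{\eta/4}u^{-1}\sqrt{S\cE}\,\sqrt F \leq CS^{\eta/4}\sqrt{S/u}\;\cE \leq \cE/2 . \]
Therefore $(\partial_v+\cL)F \leq -F/(4u)+C$, and the process $(u_1/u)^{1/4}F$ has drift at most $C$.

A jump $(y,w)$ changes $F$ by at most $Sp_u(y-x)w$. So \eqref{eq:mart} applies to the martingale part of $(u_1/u)^{1/4}F$, with $V \leq CS^2$ and $\|G\|_\infty \leq C$. At time $t'$ we have $F \leq S^2$, and $F=0$ if $t'=0$. At time $t$ we thus obtain
\[ F \leq (u_1/S^{3/2})^{1/4}S^2+CS^{3/2} \leq CS^{2-1/8+\eta/4}. \]
Hence $P_{u_1}|f-m_t(x)| \leq S^{1-1/20}=S^{1-10d\eta}$.

Finally, for any function $\varphi$ with $|\varphi| \leq S$, (H1) gives $P_R|\varphi| \leq CS^{d\eta}P_{u_1}|\varphi|+1$, and (H3) gives $|\Delta P_u\varphi| \leq u^{-1}(S^\eta P_u|\varphi|+1)$. Taking $\varphi=f-m_t(x)$ proves the remaining bounds.
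\end{proof}

Writing $\Delta P_u=P_{u-u_1}\Delta P_{u_1}$ for $u \leq 2u_1$, and $\Delta P_u=(\Delta P_{u-u_1})P_{u_1}$ for $u \geq 2u_1$, we deduce that up to time $\zeta$,
\begin{equation} \label{eq:crude}
	|\Delta P_uD| \leq CS^{1-9\eta}/u, \qquad u \geq u_1 .
\end{equation}

\subsection{Second step: the imbalance is constant on average}

A \emph{box of side $L$} is a set $Q=[t,t+L]\times(x+\{0,\dots,L-1\}^d)$ contained in $[0,\zeta]\times\T_N$. We write $\av{f}_Q$, or simply $\av f$, for the space-time average of $f$ over $Q$.

\begin{lemma} \label{lemma:box}
Let $0<\delta<1$, $L=\lceil S^{10}\rceil$ and $L'=\lceil T^\delta\rceil$. With overwhelming probability:
\begin{enumerate}
	\item $|\av D_Q| \leq C$ for every box of side $L$, where $C$ does not depend on $\delta$;
	\item $\av D_{Q'}=\alpha_1^2+o(1)$, uniformly over the boxes $Q'$ of side $L'$.
\end{enumerate}
\end{lemma}

\begin{proof}
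Let $Q$ have side $L$, and let $K$ be the identity, $P_R$ or $\Delta P_R$. If $f$ is one of the products $a^2$, $b\,Kb$ or $s\,Ks$, then w.o.p.
\begin{equation} \label{eq:stat}
	\av{\cL f}=O(S^{-7}).
\end{equation}
Indeed, in Dynkin's formula for the spatial average of $f$, divided by $L$, the terms at the two ends are $O(S^2/L)$. The martingale is bounded by \eqref{eq:mart}, with $\|G\|_\infty \leq CSL^{-d-1}$ and $V \leq CS^2L^{-d-1}$.

We will also move convolutions from one factor to the other inside $\av{\cdot}$. The kernels involved have absolute first moment at most $CS$, and the factors are bounded by $CS$. Each such summation by parts therefore costs $O(S^3/L)=O(S^{-7})$.

\smallskip\noindent\textit{Proof of (1).}
From \eqref{eq:gen}, \eqref{eq:energy} and \eqref{eq:stat} we get
\begin{equation} \label{eq:box-energy}
	\av g+\av{\Gamma(B)} \leq C, \qquad \av{qa}=\av{r^2(1-e^{-s})}+o(1), \qquad |\av{qb}| \leq C .
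\end{equation}
Since $D=qa+qb$, this proves (1).

\smallskip\noindent\textit{Quiet boxes.}
Let $Q^+=[t-S^{30},t+L]\times\{y:|y-x| \leq S^{30}\}$. Call $Q$ \emph{quiet} if $t \geq S^{30}$ and the integral of $e^{-s}$ over $Q^+$ is at most $T^{-\delta/2}$. We claim that $\av D=\alpha_1^2+o(1)$ for quiet boxes. Below, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are the norms for the uniform probability on $Q$.

First, the level is almost constant on $Q$. Apply \eqref{eq:duhamel} at any two points of $Q$, with the same starting time $t-S^{30}$. By (H2), the two initial terms differ by at most $CSLS^{-15}$. By \eqref{eq:crude}, $|J| \leq CS^{1-9\eta}\log S$. The compensator $\int P_ue^{-s}\dd v$ of $I$ is at most $1$, by quietness and the moment bounds in (H1). By \eqref{eq:mart}, both $\xi$ and the martingale part of $I$ are $O(\sqrt{S\log S})$. So there is a number $\bar m\in[0,S]$ such that $|m-\bar m| \leq S^{1-8\eta}$ on $Q$.

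Put $h=\Delta P_Rb$. We have
\begin{equation} \label{eq:norms}
\begin{gathered}
	\|P_RB-\bar m\|_\infty \leq 2S^{1-8\eta}, \qquad \|h\|_\infty \leq S^{-10\eta},\\
	\|h\|_2 \leq CR^{-1/2}, \qquad \|B-P_RB\|_2 \leq CR^{1/2}, \qquad \|q\|_2 \leq S^{-1/2+\eta/4}.
\end{gathered}
\end{equation}
The first line follows from Lemma~\ref{lemma:flat}. Next, by (H2), $h$ and $B-P_RB=-\sigma\int_0^R\Delta P_uB\dd u$ are finite sums of convolutions of the gradients $\nabla_yB$ with kernels of $\ell^1$ norm $O(R^{-1/2})$ and $O(R^{1/2})$, respectively. Their bounds follow from Minkowski's inequality and from \eqref{eq:box-energy}, applied to the spatial translates of $Q$. For the last bound, $q^2 \leq 4g/(\delta\ell)$ wherever $s \geq \delta\ell/4$, and by quietness the rest of $Q$ has relative size at most $T^{-\delta/4}$.

By \eqref{eq:box-energy} and \eqref{eq:norms}, $\av{qa}=\alpha_1^2+o(1)$ and $\av{q(b-P_Rb)}=o(1)$. To prove the claim it remains to show that $\av{qP_Rb}=o(1)$.

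For $f=b$ or $f=s$ we have $\cL(fKf)=\cL f\cdot Kf+f\cdot K\cL f+O(|K(0)|)$, where $K(0)$ is the value of the kernel at $0$. This value is $O(R^{-1})$ for $P_R$ and $O(R^{-2})$ for $\Delta P_R$. The terms containing $e^{-s}$ are negligible in a quiet box. So \eqref{eq:stat}, applied to $sP_Rs$, $bP_Rb$ and $b\Delta P_Rb$, gives respectively
\begin{equation} \label{eq:three}
	\av{sh}=o(1), \qquad \av{qP_Rb}=-\theta\av{bh}+o(1), \qquad \av{qh}=-\theta\av{h\Delta b}+O(R^{-2}).
\end{equation}
Up to $O(S^{-7})$, summation by parts gives
\[ -\av{bh}=\av{\Gamma(P_{R/2}b)} \geq 0, \qquad \av{h\Delta b}=\av{(\Delta P_{R/2}b)^2} \geq 0 . \]
In particular $\bar m\av{qh} \leq CSR^{-2}=o(1)$. Since $b=\alpha_2s-sq$, we obtain
\[ -o(1) \leq -\av{bh}=\av{sqh}+o(1) \leq \av{(s-\bar m)qh}+o(1). \]
Write $s-\bar m=D/\alpha_2+(B-P_RB)+(P_RB-\bar m)$, and recall that $Dq=\alpha_1\alpha_2g$. The last average is then bounded by
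\[ \av g\|h\|_\infty+\|B-P_RB\|_2\|q\|_2\|h\|_\infty+\|P_RB-\bar m\|_\infty\|q\|_2\|h\|_2, \]
which is $o(1)$ by \eqref{eq:norms}. Hence $\av{bh}=o(1)$, and the second identity in \eqref{eq:three} proves the claim.

\smallskip\noindent\textit{Proof of (2).}
Average the identity $\cL s=\theta\Delta b+e^{-s}$ over $Q'$. Dynkin's formula and \eqref{eq:mart} give $\av{e^{-s}}_{Q'} \leq CS/L'$. By Markov's inequality, among the boxes $Q$ of side $L$ with $Q^+\subset Q'$, a proportion at most $S^CT^{-\delta/2}$ is not quiet. The average of $\av D_Q$ over all these boxes differs from $\av D_{Q'}$ by $O(S^{31}/L')$. So (2) follows from (1) and the claim.
\end{proof}

\subsection{Control of $J$} \label{sub:J}

Let $t' \leq t \leq \zeta$, and split $J$ into three parts according to the value of $u=u(v)$. By \eqref{eq:crude}, the part $u \leq S^{30}$ is $O(S^{1-9\eta}\log S)=o(\ell)$.

In the part $S^{30}<u \leq T^{3\delta}$, replace $D_v(y)$ by its average over the box of side $L$ with corner $(v,y)$. This box ends before time $t$. The replacement amounts to averaging translates of the weight $\Delta p_u(y-x)$, extended by zero outside the range considered. By (H2), it changes this weight by at most $CL(S^{30})^{-1/2}$ in space-time $L^1$ norm. As $|D| \leq S$, the error is $o(1)$. By Lemma~\ref{lemma:box}(1) and the bound $\|\Delta p_u\|_1 \leq C/u$, this part is at most $C\delta\ell$ in absolute value.

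In the part $u>T^{3\delta}$, do the same with boxes of side $L'$. The error is at most $CSL'T^{-3\delta/2}=o(1)$. Since $\sum_y\Delta p_u(y)=0$, we may subtract $\alpha_1^2$ from the box averages, and Lemma~\ref{lemma:box}(2) shows that this part is $o(\ell)$.

Since $\delta$ is arbitrary, we have proved that for each $\delta>0$, w.o.p.,
\begin{equation} \label{eq:J}
	|J| \leq \delta\ell \quad \text{for all $x$ and all } t' \leq t \leq \zeta .
\end{equation}

\subsection{Removal of the stopping time}

Apply Duhamel's formula to $b$ alone, between the times $t^-=(t-\alpha_2R)^+$ and $t \leq \zeta$. Together with Lemma~\ref{lemma:flat}, it gives
\begin{equation} \label{eq:b}
	|b_t(x)-\alpha_2m_{t^-}(x)| \leq CR+Z_t(x), \qquad Z_t(x)=\int_{t^-}^t\sum_yp_{(t-v)/\alpha_2}(y-x)\dd W_v(y).
\end{equation}
Here $\E Z_t(x) \leq R$, and \eqref{eq:mart} with $V \leq R$ and $\|G\|_\infty \leq 1$ shows that $Z=o(S)$ uniformly, w.o.p.

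By monotonicity, it is enough to prove that $\zeta=T$ w.o.p.\ when $m_0=S/2$. Let $\zeta'$ be the minimum of $\zeta$ and of the first time when $A$ or $B$ is at most $S/4$ in some cell. With overwhelming probability, all jumps of $W$ before $T$ are smaller than $\alpha_1\alpha_2S/100$. Then $A$ jumps by at most $S/100$, and there is no loss on $[0,\zeta']$.

Use \eqref{eq:duhamel} with $t'=0$ and $t \leq \zeta'$. We have $I=0$, $|J| \leq \ell$ by \eqref{eq:J}, and $|\xi| \leq C\sqrt{S\ell}$ by \eqref{eq:mart}. Hence $m=S/2+o(S)$ on $[0,\zeta']$, and \eqref{eq:b} gives $B=S/2+o(S)$ there.

On this interval $\mathrm{d}A=\mathrm{d}t-(A/s)\dd W$. For some $c>0$, we have $A/s \geq 1+c$ when $A \geq 0.6S$, and $A/s \leq 1-c$ when $A \leq 0.4S$. So $A(x)$ can reach $S$ or $S/4$ only if one of the processes $t-(1+c)W_t(x)$ and $(1-c)W_t(x)-t$ increases by $S/10$ over some subinterval of $[0,T]$. These are L\'evy processes with negative mean and finite exponential moments near $0$. The probability that this happens in some cell is thus at most $T^Ce^{-cS}=T^{-\infty}$. Hence $\zeta'=\zeta=T$ w.o.p., and Lemma~\ref{lemma:level} follows from \eqref{eq:J}. \qed

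\section{Proof of Lemma~\ref{lemma:empty}} \label{sec:empty}

All estimates of Section~\ref{sec:level} now hold on $[0,T]$. Fix $t \leq T-\tau'$, and evaluate all fields at the origin. Put
\[ m=m_t, \qquad \beta=\alpha_2m, \qquad \iota=(\log S)^{-2}, \qquad \Omega=\{\iota S \leq m \leq S\}\in\cF_t . \]
Note that $\iota S=o(\ell)$ and $R/\iota=o(\ell)$.

\subsection{Control of the mobile users}

The drift of $m_v$ is $\sigma\Delta P_{u_1}B+P_{u_1}e^{-s}$. By Lemma~\ref{lemma:flat} and Markov's inequality, $P_{u_1}e^{-s} \leq e^{-m_v/2}+2S^{1-15\eta}/m_v$. The drift is therefore $O(S^{-10\eta})$ as long as $m_v \geq \iota S/2$. By \eqref{eq:mart}, the martingale part over a time $\tau'$ is $O(\sqrt S)$. Hence, on $\Omega$, w.o.p.,
\begin{equation} \label{eq:steady}
	|m_v-m| \leq R \quad\text{and}\quad |P_Rb_v-\beta| \leq 2R \qquad\text{for } v\in[t,t+\tau'].
\end{equation}
Moreover $\int_t^{t+\tau}Z_v\dd v \leq C\tau R$ w.o.p., by \eqref{eq:mart} with $\|G\|_\infty \leq R$ and $V \leq \tau R^2$. Put $\omega_v=(1+|b_v-\beta|)/\beta$. We use \eqref{eq:b} for $v \geq t+\alpha_2R$, and $b_v \leq S$ before that time. This gives, on $\Omega$, w.o.p.,
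\begin{equation} \label{eq:omega}
	\int_t^{t+\tau}\omega_v\dd v \leq \frac{C\tau R}{\iota S}=C\iota^{-1}S^{1-\eta/2}.
\end{equation}

Next, let $Y_v=a_v+P_Rb_v$. As $v'$ goes from $v$ to $v+\alpha_2R$, the process $a_{v'}+P_{R-(v'-v)/\alpha_2}b_{v'}$ goes from $Y_v$ to $s_{v+\alpha_2R}$. It increases at rate $1$ between jumps. A jump $(y,w)$ lowers it by at most $w$ if $y=0$, and by at most $p_{R-(v'-v)/\alpha_2}(y)w$ otherwise. These weights are at most $1$ and their sum is at most $2$. By the exponential formula for $W$,
\begin{equation} \label{eq:Y}
	s_{v+\alpha_2R} \leq Y_v+R, \qquad \varpi(v+\alpha_2R) \leq \E e^{-(1-\iota)s_{v+\alpha_2R}} \leq e^{2R/\iota}\,\E e^{-(1-\iota)Y_v}.
\end{equation}

\subsection{Test functions for the static users}

By \eqref{eq:omega}, the static users see an almost constant mobile population $\beta$, as in the picture proposed in \cite{SS, NSS}. We work on $\Omega$, conditionally on $\cF_t$. For $a>0$ put
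\[ \bar r(a)=\frac{a}{a+\beta}, \qquad \nu(a)=\frac1{\bar r(a)}-\frac1{\alpha_1}=\frac\beta a-\frac{\alpha_2}{\alpha_1}. \]
The function $\nu$ is decreasing, equals $1$ at $\alpha_1\beta$, and vanishes at $\alpha_1m$. Direct integration gives
\begin{equation} \label{eq:cost}
	\Phi:=\int_0^\infty\min(1,\nu^+)\dd a=-\beta\log\alpha_2, \qquad\text{so that}\qquad \beta+\Phi=\kappa m .
\end{equation}

Let $k:[0,\infty)\to[0,1-\iota]$ be Lipschitz with constant $C/\beta$, and let $f(a)=\exp(-\int_0^ak)$. We claim that
\begin{equation} \label{eq:test}
	\Big|\frac{\cL f}{f}-\cH\Big| \leq C_0\iota^{-3}\omega, \qquad\text{where}\quad \cH=-\alpha_1k+\frac{\bar rk}{1-\bar rk}=\frac{\alpha_1\bar rk(k-\nu)}{1-\bar rk}.
\end{equation}
Indeed,
\[ \frac{\cL f}{f}=-\alpha_1k(a)+\int_0^\infty(e^{\varphi(w)}-1)e^{-w}\dd w, \qquad \varphi(w)=\int_{a-r\min(w,s)}^ak, \]
and $\cH$ is obtained by replacing $\varphi(w)$ with $\bar rk(a)w$. Both exponents lie in $[0,(1-\iota)w]$. Since $|r-\bar r| \leq |b-\beta|/\beta$, they differ by at most $Cw^2/\beta+w|b-\beta|/\beta+(w-s)^+$. Multiply this by $e^{-\iota w}$ and integrate. The last term gives $\iota^{-2}e^{-\iota s}$, which is at most $C\iota^{-3}\omega$, as one sees by separating the cases $b \geq \beta/2$ and $b<\beta/2$. This proves \eqref{eq:test}.

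Put $\Theta_v=C_0\iota^{-3}\int_t^v\omega$. By \eqref{eq:omega}, on $\Omega$ we have $\Theta_{t+\tau}<S^{1-\eta/3}=o(\ell)$ w.o.p.

\subsection{Proof of \eqref{eq:empty-up}}

Take $k=(1-\iota)\min(1,\nu^+)$. Then $e^{-(1-\iota)a} \leq f \leq 1$ and $\cH \leq 0$. Where $\nu \geq \iota$, we have $\cH \leq -\alpha_1\iota\,\bar r\nu k \leq -c\iota^3$, because $\bar r\nu=\nu/(\nu+1/\alpha_1)$. Where $\nu<\iota$, we have $f \leq e^{-\Phi+2\iota S}$. Hence
\[ \cL f \leq (-c\iota^3+C_0\iota^{-3}\omega)f+c\iota^3e^{-\Phi+2\iota S}. \]
By Dynkin's formula, on $\Omega$,
\[ \E\big(f(a_{t+\tau})e^{-\Theta_{t+\tau}}\mid\cF_t\big) \leq e^{-c\iota^3\tau}+e^{-\Phi+2\iota S}, \]
and $e^{-c\iota^3\tau}=T^{-\infty}$. Using \eqref{eq:steady}, \eqref{eq:cost} and the bound on $\Theta$, we get
\[ \E\big(e^{-(1-\iota)Y_{t+\tau}};\Omega\big) \leq T^{o(1)}\E e^{-\kappa m}+T^{-\infty}. \]
On $\{m<\iota S\}$ we simply use $1 \leq T^{o(1)}e^{-\kappa m}$, and $\P(m>S)=T^{-\infty}$. Now \eqref{eq:empty-up} follows from \eqref{eq:Y} with $v=t+\tau$.

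\subsection{Proof of \eqref{eq:empty-low}}

Take $k=\min(1-\iota,\nu^++\iota)$. Then $e^{-\Phi-\iota a} \leq f \leq 1$. Where $\nu \leq 1-2\iota$, we have $k \geq \iota$, $k-\nu \geq \iota$ and $\bar r \geq c$, so that $\cH \geq c\iota^2$. The remaining values of $a$ form an interval starting at $0$, on which $f=e^{-(1-\iota)a}$ and $\cH \geq -1$. Hence
\[ \cL f \geq (c\iota^2-C_0\iota^{-3}\omega)f-2e^{-(1-\iota)a}. \]
Let $\chi$ be the minimum of $t+\tau$ and of the time when $\Theta$ reaches $S^{1-\eta/3}$. Apply Dynkin's formula to $f(a_v)\exp(\Theta_v-c\iota^2(v-t))$ up to time $\chi$. On $\Omega$, this gives
\[ f(a_t) \leq T^{o(1)}\,\E\Big(e^{-c\iota^2\tau}+\ind{\chi<t+\tau}+\int_t^{t+\tau}e^{-(1-\iota)a_v}\dd v\;\Big|\;\cF_t\Big). \]
Multiply by $e^{-\beta}$ and integrate over $\Omega$. The first two terms contribute $T^{-\infty}$. By \eqref{eq:steady}, \eqref{eq:Y}, \eqref{eq:cost} and the bound $a \leq S$, on $\Omega$ we have w.o.p.
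\[ e^{-\kappa m} \leq T^{o(1)}e^{-\beta}f(a_t), \qquad e^{-\beta-(1-\iota)a_v} \leq T^{o(1)}e^{-s_{v+\alpha_2R}} . \]
This bounds $\E(e^{-\kappa m};\Omega)$ as required. On $\{m<\iota S\}$, Jensen's inequality gives $e^{-\kappa m} \leq e^{\iota S}e^{-m} \leq T^{o(1)}P_{u_1}e^{-s_t}$, whose expectation is $T^{o(1)}\varpi(t)$. Since $\P(m>S)=T^{-\infty}$, the proof is complete. \qed

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:critical}} \label{sec:theorems}

For every fixed real $z$, the noise in \eqref{eq:duhamel} satisfies, by (H1),
\begin{equation} \label{eq:laplace}
	\log\E e^{-z\xi}=\int_{u(t)}^{u(t')}\sum_y\frac{z^2p_u(y)^2}{1-zp_u(y)}\dd u=\frac{\gamma z^2}{2}\log\frac{u(t')}{u(t)}+o(\ell).
\end{equation}
The same formula holds for the part of $\xi$ coming from any subinterval of $[t',t]$.

\subsection{Upper bound at critical load}

Let $y>M$, and start from $m_0=y\ell$. By \eqref{eq:constants} there is $z\in(0,\kappa]$ with $zy-\gamma z^2/2>1$. Apply \eqref{eq:duhamel} with $t'=0$. By Lemma~\ref{lemma:level}, for each $\delta>0$ we have $m_t(0) \geq (y-\delta)\ell+\xi$ w.o.p. Since $m_t(0) \geq 0$,
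\[ \E e^{-\kappa m_t(0)} \leq \E e^{-zm_t(0)} \leq T^{-z(y-\delta)+\gamma z^2/2+o(1)}+T^{-\infty}. \]
For small $\delta$ and large $T$, \eqref{eq:empty-up} then gives $\varpi \leq 1/T$ on $[\tau',T]$. By \eqref{eq:steady} and the deterministic bound $s \leq S+T$, we also have $\E s_{\tau'}(0)=\E m_{\tau'}(0) \leq y\ell+o(\ell)$. So \eqref{eq:balance} yields $\E s_T(0) \leq y\ell+o(\ell)$. By monotonicity, the process started from $0$ satisfies
\begin{equation} \label{eq:upper}
	\E m_T(0)=\E s_T(0) \leq (M+o(1))\,\ell .
\end{equation}

\subsection{Lower bound at critical load} \label{sub:critical-lower}

Start from $0$ and put $t=T/2$. The function $\varpi$ is nonincreasing, so \eqref{eq:balance} and \eqref{eq:upper} give $\varpi \leq C\ell/T$ on $[T/4,T]$. By \eqref{eq:empty-low},
\begin{equation} \label{eq:rare}
	\E e^{-\kappa m_t(0)} \leq T^{-1+o(1)}.
\end{equation}
Suppose that $\P(m_t(0) \leq y\ell) \geq c>0$ along some sequence $T\to\infty$. We show that $y \geq M$ by a change of measure, in the spirit of the size-biasing arguments for branching processes \cite{LPP}.

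Fix $z>0$ with $z<\kappa$ and $\gamma z^2<2$, and fix a small $\delta>0$. Apply \eqref{eq:duhamel} at $x=0$ with $t'=t-T^{1-\delta}$, and write $m^*=P_{u(t')}s_{t'}(0)$. By \eqref{eq:laplace}, $\xi/\ell\to0$ in probability. Since $I \geq 0$, Lemma~\ref{lemma:level} gives $\P(m^* \leq (y+2\delta)\ell) \geq c/2$.

Let $\tilde\P$ have density $\Lambda=e^{-z\xi}/\E e^{-z\xi}$. The law of $m^*$ is unchanged, because $\xi$ is independent of $\cF_{t'}$. Since $\E\Lambda^2 \leq T^C$, the conclusion of Lemma~\ref{lemma:level} also holds under $\tilde\P$.

We next show that $I$ remains bounded under $\tilde\P$. Choose an integer $n$ such that $h=(1-\delta)/n$ satisfies $2h<\delta(1-\gamma z^2/2)$. Put $t_0=t$, and $t_k=t-T^{kh}$ for $1 \leq k \leq n$. For $0 \leq k<n$, let $I_k$ be the part of $I$ coming from $(t_{k+1},t_k]$, and let $\xi_k$ be the part of $\xi$ coming from $(t',t_k]$. The density of $\tilde\P$ on $\cF_{t_k}$ is $\Lambda_k=e^{-z\xi_k}/\E e^{-z\xi_k}$. By \eqref{eq:laplace} and Chernoff's bound, in $\tilde\P$-probability,
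\begin{equation} \label{eq:tilt}
	\frac{\xi_k}{\ell}\to-(1-\delta-kh)\gamma z, \qquad \frac{\log\Lambda_k}{\ell}\to(1-\delta-kh)\frac{\gamma z^2}{2}.
\end{equation}
The variable $I_k$ is $\cF_{t_k}$-measurable, and $\E I_k=\int_{t_{k+1}}^{t_k}\varpi \leq T^{(k+1)h-1+o(1)}$. Hence
\[ \tilde\P(I_k>1) \leq o(1)+T^{(1-kh)\gamma z^2/2+h}\,\E I_k \leq o(1)+T^{2h-(1-kh)(1-\gamma z^2/2)+o(1)}. \]
This tends to $0$ because $1-kh \geq \delta$. So $\tilde\P(I \leq n)\to1$.

Combine this with \eqref{eq:duhamel} and with \eqref{eq:tilt} for $k=0$. With $\tilde\P$-probability at least $c/3$,
\[ m_t(0) \leq \big(y-(1-\delta)\gamma z+5\delta\big)\ell \qquad\text{and}\qquad \Lambda \leq T^{\gamma z^2/2+\delta}. \]
Now $\E e^{-\kappa m_t(0)}=\tilde\E(\Lambda^{-1}e^{-\kappa m_t(0)})$. Comparing with \eqref{eq:rare} and letting $\delta\downarrow0$, we obtain
\[ y \geq \gamma z+\frac{1-\gamma z^2/2}{\kappa}. \]
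If $\gamma\kappa^2 \leq 2$, let $z\uparrow\kappa$: the right-hand side tends to $1/\kappa+\gamma\kappa/2=M$. Otherwise let $z\uparrow\sqrt{2/\gamma}$: it tends to $\sqrt{2\gamma}=M$. In both cases $y \geq M$.

By monotonicity in time, we conclude that $\P(m_T(0) \leq y\ell)\to0$ for every $y<M$. With \eqref{eq:upper}, this gives $m_T(0)/\ell\to M$ in $L^1$. By translation invariance and Lemma~\ref{lemma:flat}, for $f=A_T$ or $f=B_T$,
\[ \E|f(0)-M\ell|=\E P_{u_1}|f-M\ell|(0) \leq \E|m_T(0)-M\ell|+o(\ell)=o(\ell). \]

Let us now write $\bV$ for the intensity process at load $1$ started from $0$. By \eqref{eq:volume}, enlarging the torus changes $\bV_T(0)$ by at most $e^{-T}$. Recalling Lemma~\ref{lemma:level}, we have shown that, uniformly over $T^2 \leq N \leq \infty$,
\begin{equation} \label{eq:critical}
	\frac{\bV_T(0)}{\log T}\to M(\alpha_1,\alpha_2) \ \text{ in } L^1, \qquad \P\big(|\bV_T(0)|>(\log T)^2\big) \leq \frac1T \ \text{ for large } T.
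\end{equation}
A Poisson variable with mean $\lambda$ is within $\sqrt\lambda$ of its mean in $L^1$. So Lemma~\ref{lemma:poisson} gives Theorem~\ref{thm:critical}. \qed

\subsection{Transfer to heavy traffic}

Let $\bU$ be the intensity process at load $\varrho=1-\varepsilon$, started from $0$, with $N \leq \infty$. Write $U^i_t$ and $V^i_t$ for the $i$-th coordinates of $\bU_t(0)$ and $\bV_t(0)$.

\begin{lemma} \label{lemma:transfer}
If $\bU$ and $\bV$ are driven by the same $W$, then $\E|\bV_t(0)-\bU_t(0)| \leq \varepsilon t$. Moreover, for all $t,T,y>0$,
\begin{equation} \label{eq:transfer}
	\P(U^i_t>y) \leq \P(V^i_T>y)+\frac{\E|\bV_T(0)|}{\alpha_i\varepsilon T}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $\bU \leq \bV$ and \eqref{eq:balance}. For the second, let $\hat{\bV}=(\hat a,\hat b)$ evolve at load $1$ with the same $W$, but be reset to $0$ at the times $T,2T,\dots$ Put $z=(a-\hat a)^++(b-\hat b)^+$. By \eqref{eq:contraction}, $z$ does not increase at the jumps of $W$. Between jumps, almost everywhere,
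\[ \partial_tz \leq \theta\Delta(b-\hat b)^+-\varepsilon\alpha_1\ind{a>\hat a}-\varepsilon\alpha_2\ind{b>\hat b}. \]
The Laplacian has mean zero by translation invariance, and each reset increases $\E z(0)$ by at most $\E|\bV_T(0)|$. Since $z$ is nonnegative and starts from $0$,
\[ \varepsilon\alpha_i\int_0^{nT}\P(U^i_v>\hat V^i_v)\dd v \leq n\,\E|\bV_T(0)|. \]
Moreover $\P(U^i_v>y) \leq \P(V^i_T>y)+\P(U^i_v>\hat V^i_v)$, and the left-hand side is nondecreasing in $v$. Average over $v\in[0,nT]$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N=\infty$. Taking $T=e^{\sqrt y}$ in \eqref{eq:transfer} and using \eqref{eq:critical}, we get, for $y$ larger than a constant,
\begin{equation} \label{eq:tail}
	\sup_t\P(U^i_t>y) \leq C\varepsilon^{-1}\sqrt y\,e^{-\sqrt y}.
\end{equation}
As $\bU_t$ is stochastically increasing, it converges in law to a finite field $\bU_\infty$. By Lemma~\ref{lemma:poisson}, $\bX^\infty_t$ converges to the corresponding mixture of Poisson fields.

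Now put $\ell=\log(1/\varepsilon)$ and let $\varepsilon\downarrow0$. For $t\in[1/\varepsilon,\infty]$, monotonicity in time, Lemma~\ref{lemma:transfer} and \eqref{eq:critical} give
\begin{equation} \label{eq:final-low}
	\E(\alpha_iM\ell-U^i_t)^+ \leq 1+\E(\alpha_iM\ell-V^i_{1/\varepsilon})^+=o(\ell).
\end{equation}
In the other direction, fix $\delta\in(0,1/2)$, and put $T=\varepsilon^{-1-\delta}$ and $y_1=(1+\delta)\alpha_iM\ell$. Integrate \eqref{eq:transfer} over $y\in[y_1,16\ell^2]$, and \eqref{eq:tail} over $y>16\ell^2$. This gives
\[ \E(U^i_\infty-y_1)^+ \leq \E(V^i_T-y_1)^++C\ell^3\varepsilon^\delta+o(1)=o(\ell). \]
Since $\delta$ is arbitrary, $U^i_\infty/\ell\to\alpha_iM$ in $L^1$.

If $N \geq \varepsilon^{-3}$, then $N \geq T^2$. So \eqref{eq:final-low} still holds for $t \geq 1/\varepsilon$, and \eqref{eq:transfer} shows that $\P(U^i_t>y_1+\delta\ell)\to0$ uniformly in $t$ and $N$. This gives the uniform convergence in probability. Both statements pass from $\bU$ to $\bX$ by Lemma~\ref{lemma:poisson}.
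\end{proof}

\section{Possible extensions} \label{sec:ext}

\subsection{Monotonicity at every load}

Theorem~\ref{thm:main} shows that speed helps in planar heavy traffic. In general networks, delay need not be monotone in the speed \cite{AAS}. In our homogeneous setting, when all users are mobile, the Poisson representation gives monotonicity at every load. The proof adapts the comparison argument of Junk \cite{Junk} for directed polymers.

\begin{proposition}
Suppose that $\alpha_1=0$. For all $\varrho>0$, $t \geq 0$ and $N \leq \infty$, the mean $\E|\bX^N_t(0)|$ is nonincreasing in $\theta$.
\end{proposition}

\begin{proof}
Section~\ref{sub:poisson} applies with $a=0$, and by \eqref{eq:volume} we may take $N$ finite. Let $b^\theta$ be the intensity at speed $\theta$. Let $Y$ be a random walk with jump rate $h>0$ and step law $j$, independent of $W$. Let $\hat b$ evolve like $b^\theta$, except that the whole field is translated by $y$ whenever $Y$ jumps by $y$.

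Given $Y$, the field $\hat b_t(\cdot+Y_t)$ solves the equations at speed $\theta$ with noise $\mathrm{d}W_t(\cdot+Y_t)$, which has the same law as $\mathrm{d}W$. Hence $\hat b_t(0)$ has the law of $b^\theta_t(0)$.

The field $\bar b=\E(\hat b\mid W)$ satisfies $\partial_t\bar b=\lambda_2+(\theta+h)\Delta\bar b$ between the jumps of $W$. At a jump $(x,w)$, Jensen's inequality gives $\bar b_t(x) \geq (\bar b_{t-}(x)-w)^+$. By monotonicity $\bar b \geq b^{\theta+h}$, and it remains to take expectations.
\end{proof}

With two classes, the coordinates of $\mathsf{R}_w$ are not convex. We do not know whether the proposition remains true in that case.

\subsection{Model generalization}

We have assumed exponential service requirements with the same mean in both classes, as in \cite{SS}. Lemma~\ref{lemma:poisson} relies on this assumption, and the value of $\theta_c$ for other distributions is open. The heuristic of the introduction also suggests a geometric description of the two planar phases, which we have not proved. Given that a cell is empty, its neighbors should hold about $\kappa^{-1}(1-\theta_c/\theta)^+\log\frac1{1-\varrho}$ users each. Capacity would then be wasted in isolated cells above the critical speed, and in whole depleted regions below it.

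\end{document}
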